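\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\QK}{QK}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\SG}{SG}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}
\newcommand{\comin}{\mathrm{comin}}
\newcommand{\bP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\al}{\alpha}
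\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ssm}{\smallsetminus}

\begin{document}

\title{Seidel products in quantum $K$-theory by twisting curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Buch, Chaput, and Perrin that a Seidel
  class permutes the Schubert basis of a cominuscule quantum $K$-theory ring, up
  to powers of $q$. Twisting rational curves by a cocharacter gives birational
  maps between Gromov-Witten varieties, and the theorem follows because these
  varieties have rational singularities. The argument applies equivariantly and
  to all flag varieties. As an application we obtain a short proof of the Pieri
  formula for the quantum $K$-theory of Lagrangian Grassmannians.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we deduce the Seidel product formula in quantum $K$-theory from a
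change of variables on the space of rational curves in a flag variety. The
formula was proved for cominuscule flag varieties by Buch, Chaput, and Perrin
\cite{BCP}, following earlier results in quantum cohomology
\cite{Seidel,Belkale,CMP}.

Let $X = G/P$ be a flag variety of a connected complex semisimple group $G$, with
Weyl group $W$ and longest element $w_0$. For $u \in W$ we have the opposite
Schubert varieties $X_u = \overline{Bu.P}$ and $X^u = \overline{B^-u.P}$, with
$K$-theory classes $\cO_u$ and $\cO^u$. Let $\om$ be a coweight such that
$\langle \al,\om \rangle \in \{0,1\}$ for every positive root $\al$. When $G$ is
simple, this means that $\om$ is zero or the fundamental coweight of a
cominuscule simple root. Let $w$ be the shortest element of $W$ with $w.\om =
w_0.\om$. The elements $w$ obtained in this way form the set $W^\comin$, and the
classes $\cO^w$ are the \emph{Seidel classes}. We regard $H_2(X,\Z)$ as a
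quotient of the coroot lattice.

\begin{thm}[Seidel product formula]\label{thm:seidel}
  Let $X$ be any flag variety, let $w \in W^\comin$ correspond to the coweight
  $\om$, and let $u \in W$. Set $d = \om - u^{-1}.\om \in H_2(X,\Z)$. Then
  \[
    \cO^w \star \cO^u \,=\, q^d\, \cO^{wu}
  \]
  in $\QK(X)$, and $\int_d c_1(T_X) + \codim X^{wu} = \codim X^w + \codim X^u$.
  In the equivariant ring $\QK_T(X)$ we have $\cO^w \star (w.\cO^u) = q^d\,
  \cO^{wu}$.
\end{thm}

For cominuscule $X$ the codimension equation determines $d$, and the
non-equivariant statement is \cite[Thm.~1.1]{BCP}. The proof given there combines
the formula in quantum cohomology, a lemma about roots checked type by type, and
the positivity theorem and degree bounds of \cite{BCMP-pos}. The equivariant
cominuscule case was added in \cite{BCP-rigid}. Other proofs are known for
Grassmannians \cite{LLSY,GKM}, for $\SG(2,2n)$ \cite{BPX}, and in type A
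\cite{FGLX}. The general statement is due to Ikeda, Kouno, and Naito \cite{IKN}.
They derive it from Kato's $K$-theoretic Peterson isomorphism, the extended
$K$-theoretic Peterson algebra, and Kato's ring homomorphism $\QK_T(G/B) \to
\QK_T(G/P)$.

Our proof needs none of these results. Given a curve $f : \bP^1 \to X$, consider
its \emph{twist}
\[
  \tilde f(t) \,=\, \om(t)^{-1}.f(t) \,.
\]
In the standard affine charts of $X$, twisting multiplies each coordinate by
$t^{-1}$, $1$, or $t$. This makes it easy to see that the curves from $X^u$ to
$X_v$ correspond birationally to the curves from $w^{-1}.X^{wu}$ to
$w^{-1}.X_{wv}$, with a fixed shift of degree and with $\tilde f(1) = f(1)$. Both
moduli spaces have rational singularities, so their structure sheaves have the
same direct image in $X$. When $wv = w_0$, the second condition on $\tilde f$ is
vacuous, and the theorem follows from the definition of the quantum product.

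The twist is not new. It is Seidel's construction \cite{Seidel}, in the algebraic
form that Belkale \cite{Belkale} used to match the finite sets of curves counted
by cohomological Gromov-Witten invariants. Related constructions appear in
\cite{AW,CMP}, and in $K$-theory in \cite{CL}. Rational singularities have been
used to compare $K$-theoretic invariants since \cite{BM}. What we add is the
observation that Belkale's transformation, applied to Gromov-Witten varieties of
every dimension, already proves the $K$-theoretic formula. It also proves a
conjecture about curve neighborhoods from \cite{BCP-rigid}, see
Corollary~\ref{cor:nbhd}.

The longest argument in \cite{BCP} is the proof of a Pieri formula for the
Lagrangian Grassmannian $\LG(n,2n)$, and we shorten this as well. As in
\cite{BR,BCP}, the required Gromov-Witten invariants are read off from a class in
the $K$-theory of $\bP^{2n-1}$. In those papers the class is found by a geometric
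study of projections from Richardson varieties and related incidence varieties.
We verify an equivariant version of their answer with a three-term recursion,
whose initial values are Seidel products. The recursion comes from the left
action of $W$ \cite{Knutson,MNS}; recursions of this kind were used for quantum
Pieri rules of type A in \cite{FGLX}. We do not reprove the rationality theorem
of \cite[\S8]{BCP}, which is no longer needed for the Pieri formula. Nor do we
revisit the Pieri formulas of types A and D, whose deduction from
Theorem~\ref{thm:seidel} in \cite{BCP} is already brief.

Section~\ref{sec:prelim} recalls standard facts, and Section~\ref{sec:seidel}
proves Theorem~\ref{thm:seidel}. The remaining sections concern only the
application. We state the Pieri formula in Section~\ref{sec:pieri}, compute the
Gromov-Witten invariants in Section~\ref{sec:gw}, and count tableaux in
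Section~\ref{sec:combin}.

\section{Flag varieties and quantum $K$-theory}\label{sec:prelim}

\subsection{Affine charts}\label{sec:charts}

Fix a maximal torus and a Borel subgroup $T \subset B \subset P$, and let $B^-$
be the opposite Borel subgroup. Let $x_\al : \C \to G$ be the root subgroup of
the root $\al$. For $u \in W$, the set $U_u = uB^-.P$ is a $T$-stable open
neighborhood of $u.P$. It is an affine space, with coordinates given by
\[
  (a_\al) \,\longmapsto\, \Big( \prod_\al x_\al(a_\al) \Big)\, u.P \,,
\]
where $\al$ runs through the weights of $T_{u.P}X$ in any fixed order. The torus
scales the coordinate $a_\al$ by the character $\al$. If $B'$ is any Borel
subgroup containing $T$, then
\begin{equation}\label{eqn:cell}
  B'u.P \,=\, \{ x \in U_u \mid a_\al(x) = 0
  \text{ whenever $\al$ is not a root of $B'$} \} \,.
\end{equation}
These statements hold because a closed connected unipotent subgroup normalized by
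$T$ is the product of its root subgroups in any order \cite[\S14.4]{Borel}.

\subsection{Gromov-Witten varieties}\label{sec:gwvar}

For $d \in H_2(X,\Z)$, let $M_d = \overline{\mathcal M}_{0,3}(X,d)$ be the space
of stable maps \cite{FP}. It is empty unless $d$ is effective, in which case it
is projective of dimension $\dim X + \int_d c_1(T_X)$. The morphisms $f : \bP^1
\to X$ of degree $d$ form a dense open subset, on which the evaluation maps are
$\ev_1(f) = f(0)$, $\ev_2(f) = f(\infty)$, and $\ev_3(f) = f(1)$. For $u,v \in W$
set
\begin{align*}
  M_d(X^u,X_v) &= \ev_1^{-1}(X^u) \cap \ev_2^{-1}(X_v) \,, \\
  M_d^\circ(u,v) &= \{ f : \bP^1 \to X \text{ of degree } d \mid
    f(0) \in B^-u.P \text{ and } f(\infty) \in Bv.P \} \,.
\end{align*}
Opposite Schubert varieties are in general position. By Kleiman's theorem
\cite{Kleiman}, $M_d(X^u,X_v)$ is therefore empty or of pure codimension $\codim
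X^u + \codim X_v$ in $M_d$, and it contains $M_d^\circ(u,v)$ as a smooth dense
open subset. For the same reason it has rational singularities
\cite[Cor.~3.1]{BCMP-fin}, and its class in $K_T(M_d)$ is $\ev_1^*\cO^u \cdot
\ev_2^*\cO_v$ \cite[\S4]{BM}. We use rational singularities through the following
familiar fact.

\begin{lemma}\label{lemma:birat}
  Let $\phi : M \to X$ and $\phi' : M' \to X$ be equivariant morphisms from
  projective $T$-varieties with rational singularities. If $M$ and $M'$ are
  equivariantly birational over $X$, then $R^i\phi_*\cO_M \cong
  R^i\phi'_*\cO_{M'}$ as equivariant sheaves, for all $i$.
\end{lemma}
\begin{proof}
  Let $Z$ be an equivariant resolution of the closure of the graph of the
  birational map. Then $Z$ resolves both $M$ and $M'$, so both sheaves are the
  $i$-th direct image of $\cO_Z$ in $X$.
\end{proof}

\subsection{Quantum $K$-theory}

The module $\QK_T(X)$ consists of the power series $\sum_d \sigma_d\, q^d$ over
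effective degrees $d$, with $\sigma_d \in K_T(X)$. For $\sigma,\tau \in K_T(X)$
set
\[
  \sigma \odot \tau \,=\, \sum_d q^d\, (\ev_3)_*(\ev_1^*\sigma \cdot \ev_2^*\tau) \,,
\]
and extend this operation linearly over power series in $q$. The map $\sigma
\mapsto \sigma \odot 1$ is the identity modulo $q$, so it is invertible. The
quantum product is defined by
\begin{equation}\label{eqn:star}
  (\sigma \star \tau) \odot 1 \,=\, \sigma \odot \tau \,.
\end{equation}
Pairing both sides with a third class gives Givental's definition \cite{Givental}
in terms of the quantum metric, see \cite[\S2]{BCMP-chev}. For cominuscule $X$,
the inverse of $\sigma \mapsto \sigma \odot 1$ is the operator $1 - q\psi$ used
in \cite{BCP}. The ring $\QK(X)$ is obtained by forgetting the torus action.

Translation defines the left action of $W$ on $K_T(X)$. It satisfies $w.[\cO_Z] =
[\cO_{w.Z}]$, acts on characters of $T$ in the usual way, and commutes with
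products and with pullback and pushforward along $G$-equivariant maps. In
particular it respects $\odot$. Since $G$ is connected, $W$ acts trivially on
$K(X)$.

\section{The Seidel product formula}\label{sec:seidel}

The center of $G$ acts trivially on $X$, so in this section we may assume that
$G$ is adjoint. Fix $w \in W^\comin$. Its coweight is then a cocharacter $\om :
\C^* \to T$. Let $Q \supset B$ be the parabolic subgroup whose Weyl group is the
stabilizer of $\om$, and let $w_{0,Q}$ be the longest element of this group. Then
$w = w_0 w_{0,Q}$, so a positive root $\al$ satisfies $w.\al < 0$ exactly when
$\langle \al,\om \rangle = 1$. Set $\iota(\al) = 1$ for positive roots and
$\iota(\al) = 0$ for negative roots. We obtain
\begin{equation}\label{eqn:roots}
  \langle \al,\om \rangle \,=\, \iota(\al) - \iota(w.\al)
\end{equation}
for all positive roots, and hence for all roots, as both sides are odd in $\al$.
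This is the classical description of the elements of length zero in the extended
affine Weyl group \cite{IM}.

For any morphism $f : \bP^1 \to X$, the map $t \mapsto \om(t)^{-1}.f(t)$ on
$\C^*$ extends uniquely to a morphism $\tilde f : \bP^1 \to X$. The twist $f
\mapsto \tilde f$ is a $T$-equivariant permutation of the set of all such
morphisms, and $\tilde f(1) = f(1)$. The next result is our version of the
transformation from \cite{Belkale}.

\begin{prop}\label{prop:twist}
  Let $u,v \in W$ and $d \in H_2(X,\Z)$, and set $e = d + u^{-1}.\om -
  v^{-1}.\om$. The twist restricts to an isomorphism of varieties
  \[
    M_d^\circ(u,v) \ \cong\ w^{-1}.M_e^\circ(wu,wv) \,.
  \]
\end{prop}
\begin{proof}
  We first compare the conditions at $0$ and $\infty$. The curve $f$ meets $U_u$
  if and only if $\tilde f$ does. In this case the coordinates $f_\al = a_\al
  \circ f$ are rational functions of $t$, and the coordinates of $\tilde f$ are
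  $\tilde f_\al = t^{-\langle \al,\om \rangle} f_\al$. By \eqref{eqn:cell} and
  \eqref{eqn:roots} we have
  \begin{align*}
    f(0) \in B^-u.P
    \ &\Longleftrightarrow\ \ord_0 f_\al \geq \iota(\al) \ \text{ for all } \al \\
    &\Longleftrightarrow\ \ord_0 \tilde f_\al \geq \iota(w.\al) \ \text{ for all } \al
    \ \Longleftrightarrow\ \tilde f(0) \in (w^{-1}B^-w)\,u.P \,.
  \end{align*}
  In the chart $U_v$ we likewise have $\ord_\infty f_\al \geq \iota(-\al)$ if and
  only if $\ord_\infty \tilde f_\al \geq \iota(-w.\al)$. Hence $f(\infty) \in
  Bv.P$ if and only if $\tilde f(\infty) \in (w^{-1}Bw)\,v.P$.

  Assume that these conditions hold. To compare degrees, embed $X$ in $\bP(V)$,
  where $V$ is an irreducible representation whose highest weight line has
  stabilizer $P$. Let $\varpi$ be the highest weight. Lift $f$ to a Laurent
  polynomial $\xi(t) \in V[t,t^{-1}]$ without zeros on $\C^*$. The coordinate of
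  weight $u.\varpi$ does not vanish on $U_u$, and that of weight $v.\varpi$ does
  not vanish on $U_v$. Therefore
  \[
    \langle \varpi, \deg f \rangle \,=\, -\ord_0 \xi - \ord_\infty \xi
    \,=\, -\ord_0 \xi_{u.\varpi} - \ord_\infty \xi_{v.\varpi} \,.
  \]
  The same formula applies to $\tilde f$ and its lift $\om(t)^{-1}.\xi(t)$.
  Subtracting gives
  \[
    \langle \varpi, \deg \tilde f - \deg f \rangle
    \,=\, \langle u.\varpi, \om \rangle - \langle v.\varpi, \om \rangle
    \,=\, \langle \varpi, e-d \rangle \,.
  \]
  The weights $\varpi$ span $H^2(X,\mathbb Q)$, so $\deg \tilde f - \deg f = e-d$.
  The twist is thus a bijection between the two varieties.

  Finally, let $f$ vary in the smooth variety $S = M_d^\circ(u,v)$. Near $S
  \times \{0\}$ the function $f_\al(t)$ is regular in $(f,t)$ and divisible by
  $t^{\iota(\al)}$, so $\tilde f_\al(t)$ is regular as well. The same reasoning
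  applies near $S \times \{\infty\}$. Hence $(f,t) \mapsto \tilde f(t)$ is a
  morphism $S \times \bP^1 \to X$, which means that the twist is a morphism. Its
  inverse is a morphism by the same argument.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seidel}]
  Set $v = w_{0,Q} = w_0 w$. Then $v^{-1}.\om = \om$ and $X_{wv} = X$. The
  variety $X_v = Q.P$ is stable under $v$, so $w.X_v = w_0.X_v = X^w$, as noted in
  \cite{BCP-rigid}. Let $d = \om - u^{-1}.\om$. For every $e \in H_2(X,\Z)$,
  Proposition~\ref{prop:twist} gives an equivariant birational map
  \begin{equation}\label{eqn:birat}
    M_{d+e}(X^u,X_v) \ \dashrightarrow\ w^{-1}.M_e(X^{wu},X)
  \end{equation}
  that commutes with $\ev_3$. In particular, the source is empty unless $e$ is
  effective. Apply Lemma~\ref{lemma:birat}, multiply by $q^{d+e}$, and sum over
  $e$ to obtain
  \[
    \cO^u \odot \cO_v \,=\, q^d\, w^{-1}.(\cO^{wu} \odot 1) \,.
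  \]
  Translation by $w$ turns this into $(w.\cO^u) \odot \cO^w = (q^d\,\cO^{wu})
  \odot 1$. By \eqref{eqn:star}, this is the equivariant formula, and the formula
  in $\QK(X)$ follows. The codimension equation says that the two sides of
  \eqref{eqn:birat} have the same dimension when $e=0$.
\end{proof}

\begin{example}
  Let $X = \bP^{n-1}$ and $\om(t) = \operatorname{diag}(t,\dots,t,1)$. A general
  curve of degree $e+1$ that sends $0$ to $[0:\dots:0:1]$ and $\infty$ to the
  hyperplane $x_n = 0$ has the form $[tg_1 : \dots : tg_{n-1} : g_n]$, where each
  $g_i$ has degree $e$. Its twist $[g_1 : \dots : g_n]$ is a general curve of
  degree $e$. This shows that the product of a hyperplane and a point is $q$.
\end{example}

The \emph{curve neighborhood} $\Gamma_e(X^u) = \ev_3(M_e(X^u,X))$ of effective
degree $e$ is a Schubert variety, and the general fibers of $\ev_3 : M_e(X^u,X)
\to \Gamma_e(X^u)$ are unirational \cite[Prop.~3.2]{BCMP-fin}. By
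\cite[Thm.~3.1]{BM}, this map is \emph{cohomologically trivial}: the direct image
of the structure sheaf is the structure sheaf, and the higher direct images
vanish. Together with \eqref{eqn:birat} and Lemma~\ref{lemma:birat}, this gives
the following statement, which was conjectured in \cite{BCP-rigid} and proved
there for cominuscule $X$.

\begin{cor}\label{cor:nbhd}
  With the notation of Theorem~\ref{thm:seidel}, the variety
  $M_{d+e}(X^u,X_{w_0w})$ is non-empty if and only if $e$ is effective. In this
  case $\ev_3$ is a cohomologically trivial map from this variety onto
  $w^{-1}.\Gamma_e(X^{wu})$. \qed
\end{cor}

\section{Pieri products on Lagrangian Grassmannians}\label{sec:pieri}

\subsection{Quantum shapes}

Let $E$ be a symplectic vector space with basis $e_1,\dots,e_{2n}$, where $e_j$
is perpendicular to all basis vectors except $e_{\bar\jmath}$, with $\bar\jmath =
2n+1-j$. From now on $X = \LG(n,E)$ and $G = \Sp(E)$, with $B$ upper triangular
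and $T$ diagonal. For $0 \leq p \leq n$, let $\cO^p$ be the class of the Schubert
variety $\{ V \in X \mid V \cap \Span(e_{n+p},\dots,e_{2n}) \neq 0 \}$. Thus
$\cO^0 = 1$.

We index Schubert classes as in \cite[\S7]{BCP}. Give the strip
\[
  \widehat\cP \,=\, \{ (i,j) \in \Z^2 \mid i \leq j \leq i+n \}
\]
the componentwise order, and draw $(i,j)$ as a box in row $i$ and column $j$ of a
matrix. For $0 \leq k \leq n$, \emph{diagonal $k$} consists of the boxes with
$j-i = n-k$. Diagonal $0$ is the north-east boundary of the strip, and diagonal
$n$ is the south-west boundary. A \emph{shape} is a lower order ideal $\la$ other
than $\emptyset$ and $\widehat\cP$. Let $\la(k)$ be the row number of its last
box on diagonal $k$. This identifies shapes with the integer sequences
$(\la(0),\dots,\la(n))$ whose steps $\la(k)-\la(k-1)$ are $0$ or $1$.

For $1 \leq k \leq n$, set $j_k(\la) = k$ if the $k$-th step is $0$, and
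$j_k(\la) = \bar k$ if it is $1$. The vectors $e_{j_k(\la)}$ span a $T$-fixed
point $E_\la \in X$. Define
\[
  X_\la = \overline{B.E_\la} \,, \qquad X^\la = \overline{B^-.E_\la} \,, \qquad
  \cO^\la = q^{\la(0)}\,[\cO_{X^\la}] \,.
\]
When $\la(0) = 0$, the boxes of $\la$ in positive rows form the shifted Young
diagram that usually indexes $X^\la$.

Given shapes $\mu \subset \la$, the \emph{skew shape} $\theta = \la/\mu$ is the
set $\la \ssm \mu$. It has $\la(k)-\mu(k)$ boxes on diagonal $k$. Two boxes are
\emph{adjacent} if they share a side. Since two consecutive diagonals form a
chain of adjacent boxes, the connected components of $\theta$ correspond to the
maximal intervals of diagonals that meet $\theta$. Let $R(\theta)$ be the number
of diagonals that meet $\theta$, and let $N(\theta)$ be the number of components
that meet neither diagonal $0$ nor diagonal $n$. We call $\theta$ a \emph{rim} if
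it has at most one box on each diagonal. Equivalently, none of its boxes is
strictly south-east of another.

\subsection{Pieri formula}

The following tableaux were introduced in \cite[\S7.2]{BCP}, extending those of
\cite{BR}.

\begin{defn}\label{defn:tab}
  Label the boxes of a rim $\theta$ with letters from the alphabet $1' < 1 < 2' <
  2 < \cdots$. A box is \emph{unrepeated} if no other box carries the same
  integer, primed or not. The \emph{quantum boxes} are defined recursively: a box
  on diagonal $0$ is quantum, and so is any box adjacent to an unrepeated quantum
  box. A box is \emph{terminal} if it is the south-west end of its component and
  is not on diagonal $n$. The labeling is a \emph{QKLG-tableau} if:
  \begin{enumerate}
    \item[(a)] labels increase strictly along rows and down columns;
    \item[(b)] an unprimed label is at least as large as all labels weakly
    south-west of it, and a primed label is at most as large as all these labels;
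    \item[(c)] a label on diagonal $n$ is unprimed;
    \item[(d)] terminal quantum boxes are primed, and all other primed quantum
    boxes are unrepeated.
  \end{enumerate}
  Let $(-1)^{|\theta|-p}\cN(\theta,p)$ be the number of QKLG-tableaux of shape
  $\theta$ in which the integers used are exactly $1,\dots,p$. Set $\cN(\theta,p)
  = 0$ when $\theta$ is not a rim.
\end{defn}

\begin{thm}[{\cite[\S7.2]{BCP}}]\label{thm:pieri}
  For any shape $\mu$ and $1 \leq p \leq n$, we have
  \[
    \cO^p \star \cO^\mu \,=\, \sum_{\nu \supset \mu} \cN(\nu/\mu,p)\, \cO^\nu
    \qquad \text{in } \QK(X)[q^{-1}] \,.
  \]
\end{thm}

This theorem follows from Corollary~\ref{cor:coef} and
Proposition~\ref{prop:count} below.

\section{A recursion for Gromov-Witten invariants}\label{sec:gw}

\subsection{Classes in projective space}

Let $\widehat X = \{ (L,V) \in \bP(E) \times X \mid L \subset V \}$, with
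projections $\eta : \widehat X \to \bP(E)$ and $\pi : \widehat X \to X$. Along a
projection of flag varieties, pullback and pushforward send the $K$-theory class
of a Schubert variety to the class of its inverse image and of its image
\cite[Thm.~3.3.4]{BK}. For any two shapes $\la$ and $\mu$, define
\[
  \cF(\la,\mu) \,=\, \eta_* \pi^* (\ev_3)_*
  [\cO_{M_{\la(0)-\mu(0)}(X^\mu,X_\la)}] \ \in K_T(\bP(E)) \,.
\]
Let $y_j$ be the character of $T$ on $\C e_j$, so that $y_{\bar\jmath} =
y_j^{-1}$, and let $\zeta = [\cO_{\bP(E)}(-1)]$. The hyperplane
$\bP(e_j^\perp)$ has class $1 - y_j\zeta$. For $\mu \subset \la$ set
\[
  \cG(\la,\mu) \,=\, (1-\zeta^2)^{N(\la/\mu)} \prod_k (1 - y_{j_k(\la)}\,\zeta) \,,
\]
where the product is over all $k \in \{1,\dots,n\}$ such that $\la/\mu$ misses
both diagonal $k-1$ and diagonal $k$. Set $\cG(\la,\mu) = 0$ if $\mu \not\subset
\la$. Non-equivariantly, $\cG(\la,\mu)$ is the class of the complete intersection
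found in \cite[\S9.2]{BCP}.

\begin{prop}\label{prop:class}
  We have $\cF(\la,\mu) = \cG(\la,\mu)$ for all shapes $\la$ and $\mu$.
\end{prop}
\begin{proof}
  Any shape can be built from a constant sequence by adding boxes on the diagonals
  $1,\dots,n$. We use induction on the number of boxes needed for $\la$, treating
  all $\mu$ at once.

  \smallskip\noindent\emph{Initial values.}
  Assume that $\la$ is constant, so that $X_\la$ is the point $1.P$. We apply
  Corollary~\ref{cor:nbhd} with $Q = P$, $\om = (\frac12,\dots,\frac12)$, and $u.P
  = E_\mu$. The degree $\om - u^{-1}.\om$ is the number of barred indices
  $j_k(\mu)$, which is $\mu(n)-\mu(0)$. Set $e = \la(n)-\mu(n)$. If $e<0$, then
  both classes are zero. Otherwise $\cF(\la,\mu)$ is the class of $Z =
  \eta(\pi^{-1}(w^{-1}.\Gamma_e(X^{wu})))$.

  For any $V \in X$ and $L \in \bP(E)$, the Lagrangian subspace $(V \cap L^\perp)
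  + L$ contains $L$ and lies on a line in $X$ through $V$. If $e>0$, it follows
  that $Z = \bP(E)$. In this case $\la/\mu$ meets all diagonals, so both classes
  are $1$.

  If $e = 0$, then $w^{-1}.X^{wu}$ is the closure of the orbit of $E_\mu$ under
  $w^{-1}B^-w$. This Borel subgroup stabilizes the flag defined by the ordered
  basis $e_n,\dots,e_1,e_{\bar1},\dots,e_{\bar n}$, so $Z$ is given by the
  smallest member of this flag that contains $E_\mu$. That member is
  $\{e_{m+1},\dots,e_n\}^\perp$, where $m \geq 0$ is minimal with $\mu(m) =
  \mu(n)$. Since $\la/\mu$ meets exactly the diagonals $0,\dots,m-1$, both classes
  are $\prod_{k>m}(1-y_k\zeta)$.

  \smallskip\noindent\emph{The recursion.}
  Suppose that adding a box to $\la$ on diagonal $k \geq 1$ gives a shape
  $\la^+$. Let $\mu^-$ be the result of removing the last box of $\mu$ on diagonal
  $k$ if this is a shape, and set $\mu^- = \mu$ otherwise. Let $a = y_k/y_{k+1}$
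  be the $k$-th simple root, viewed as a character, and let $s$ be its reflection.
  The left action of $s$ on Schubert classes is given by
  \cite[\S5 and Prop.~8.3]{MNS}
  \begin{align*}
    s.[\cO_{X^\mu}] &= a\,[\cO_{X^\mu}] + (1-a)\,[\cO_{X^{\mu^-}}] \,, \\
    s.[\cO_{X_\la}] &= a^{-1}[\cO_{X_\la}] + (1-a^{-1})\,[\cO_{X_{\la^+}}] \,.
  \end{align*}
  The bilinear map $\beta(\sigma,\tau) = \eta_*\pi^*(\ev_3)_*(\ev_1^*\sigma \cdot
  \ev_2^*\tau)$ defined by $M_{\la(0)-\mu(0)}$ commutes with $W$, so
  $\beta(\sigma, s.\tau) = s.\beta(s.\sigma,\tau)$. Taking $\sigma =
  [\cO_{X^\mu}]$ and $\tau = [\cO_{X_\la}]$ gives
  \begin{equation}\label{eqn:rec}
    (1-a)\big( \cF(\la^+,\mu) - s.\cF(\la,\mu^-) \big)
    \,=\, \cF(\la,\mu) - s.\cF(\la,\mu) \,.
  \end{equation}
  As $1-a$ is not a zero divisor in $K_T(\bP(E))$, it remains to show that $\cG$
  satisfies \eqref{eqn:rec}.

  \smallskip\noindent\emph{Verification.}
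  The reflection $s$ fixes $\zeta$ and all factors of $\cG$ except those indexed
  by $k$ and $k+1$. (When $k=n$, omit all references to the factor or diagonal
  $k+1$.) Set $\delta(i) = \la(i)-\mu(i)$. Then $\delta(k\pm1) \in \{\delta(k),
  \delta(k)+1\}$, and $\mu^- \neq \mu$ holds exactly when $\delta(k-1) =
  \delta(k+1) = \delta(k)+1$.

  Assume that $\mu^- \neq \mu$. Then the factors $k$ and $k+1$ do not occur in
  $\cG(\la,\mu)$, so this class is fixed by $s$. The pairs $(\la^+,\mu)$ and
  $(\la,\mu^-)$ have the same sequence of differences, which is constant on
  $\{k-1,k,k+1\}$. Since $s.E_\la = E_{\la^+}$, we obtain $\cG(\la^+,\mu) =
  s.\cG(\la,\mu^-)$. Both sides of \eqref{eqn:rec} vanish.

  Assume next that $\mu^- = \mu$, so that $\delta(k)$ is equal to one of
  $\delta(k\pm1)$. With $g = \cG(\la,\mu)$ and $g^+ = \cG(\la^+,\mu)$, we must
  show that
  \[
    (1-a)\,g^+ \,=\, g - a\,(s.g) \,.
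  \]
  If $\mu \not\subset \la$, then $g = g^+ = 0$. If $\mu \subset \la$ and
  $\delta(k)>0$, then $g^+ = g = s.g$. In the remaining case, after removing a
  common factor fixed by $s$, the pair $(g,g^+)$ is one of
  \[
    (1-y_k\zeta,\ 1) \,, \qquad (1-y_{k+1}^{-1}\zeta,\ 1) \,, \qquad
    \big( (1-y_k\zeta)(1-y_{k+1}^{-1}\zeta),\ 1-\zeta^2 \big) \,.
  \]
  The last pair occurs when $k<n$ and the new box is a component by itself. All
  three pairs satisfy the identity, since $s$ exchanges $y_k$ and $y_{k+1}$.
\end{proof}

\subsection{Structure constants}

Let $z$ be a variable, and write $[z^i]$ for the coefficient of $z^i$ in a power
series. For any skew shape $\theta$, define the polynomial
\begin{equation}\label{eqn:F}
  F_\theta \,=\, \sum_S (-1)^{|S|}\, z^{|\theta| - R(\theta \ssm S)}\,
  (2-z)^{N(\theta \ssm S)} \,,
\end{equation}
where $S$ runs through all sets of maximal boxes of $\theta$.

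\begin{cor}\label{cor:coef}
  Let $1 \leq p \leq n$ and write $\cO^p \star \cO^\mu = \sum_\nu c_\nu\,\cO^\nu$
  in $\QK(X)[q^{-1}]$. Then $c_\nu = 0$ unless $\mu \subset \nu$, and for $\theta
  = \nu/\mu$ we have
  \[
    c_\nu \,=\, [z^{|\theta|-p}]\ \frac{F_\theta}{1-z} \,.
  \]
\end{cor}
\begin{proof}
  Forget the torus action, and let $z = 1-\zeta$ be the hyperplane class. Then
  $z^{2n} = 0$ and $\chi(z^i) = 1$ for $0 \leq i < 2n$. For $0 \leq p \leq n$ we
  have $\cO^p = \pi_*\eta^*(z^{n-1+p})$. By the projection formula, the
  Gromov-Witten invariant of degree $\la(0)-\mu(0)$ defined by $[\cO_{X^\mu}]$,
  $[\cO_{X_\la}]$, and $\cO^p$ is
  \[
    I_p(\la,\mu) \,=\, \chi\big( \cF(\la,\mu) \cdot z^{n-1+p} \big) \,.
  \]
  By Proposition~\ref{prop:class}, this is zero unless $\mu \subset \la$. Assume
  that $\mu \subset \la$, and write $R = R(\la/\mu)$ and $N = N(\la/\mu)$. If $R
  \leq n$, then $\cG(\la,\mu)$ has one factor for each of the $n-R$ pairs of
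  successive empty diagonals, so it equals $z^{n-R}(2-z)^N$. This gives
  \begin{equation}\label{eqn:gw}
    I_p(\la,\mu) \,=\, [z^{R-p}]\ \frac{(2-z)^N}{1-z} \,.
  \end{equation}
  The identity also holds for $R = n+1$, when both sides are $1$. Since $N \leq
  R$, it shows that $I_0(\la,\mu) = 1$.

  By \eqref{eqn:star} we have $\sum_\nu c_\nu\, \cO^\nu \odot 1 = \cO^p \odot
  \cO^\mu$. Pairing the coefficient of $q^{\la(0)}$ with $[\cO_{X_\la}]$ yields
  \[
    \sum_{\nu \subset \la} c_\nu \,=\, I_p(\la,\mu)
  \]
  for every shape $\la$. The sum is finite, as $c_\nu = 0$ for $\nu(0) < \mu(0)$.
  Induction shows that $c_\nu = 0$ for $\mu \not\subset \nu$. For $\mu \subset
  \nu$, inclusion-exclusion gives $c_\nu = \sum_S (-1)^{|S|} I_p(\nu \ssm S,\mu)$,
  the sum over all sets of maximal boxes of $\nu/\mu$. Now apply \eqref{eqn:gw}.
\end{proof}

\section{Enumeration of tableaux}\label{sec:combin}

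Set $x = 1-z$. The north-east end of a connected rim is called \emph{free} if it
is not on diagonal $0$, and its south-west end is called free if it is not on
diagonal $n$. A single box counts as both ends.

\begin{lemma}\label{lemma:product}
  If $\theta$ is not a rim, then $F_\theta = 0$. If $\theta$ is a rim, then
  $F_\theta = \prod_C F_C$, the product over the components of $\theta$. Suppose
  that $C$ has $m$ maximal boxes and $r$ free ends, and that $\epsilon$ of the
  free ends are maximal boxes. Then
  \[
    F_C \,=\, \begin{cases}
      (x+x^{2m})/(1+x) & \text{if $r=0$,} \\
      2x & \text{if $r=2$ and $|C|=1$,} \\
      (1+x)^{r-1}\,x^{2m-\epsilon} & \text{otherwise.}
    \end{cases}
  \]
\end{lemma}
\begin{proof}
  If $\theta$ is not a rim, then some maximal box $(i,j)$ is strictly south-east
  of another box, so $(i-1,j-1) \in \theta$. The set of diagonals that meet
  $\theta \ssm S$ does not depend on whether $(i,j) \in S$, and the terms of
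  \eqref{eqn:F} cancel in pairs. The product formula holds because $R$ and $N$ are
  additive over components.

  Two maximal boxes of $C$ are never adjacent. It follows that $N(C \ssm S)$ is
  $r-1$ plus the number of boxes in $S$ that are not free ends, with two
  exceptions. If $r=0$ and $S = \emptyset$, then the value is $0$ instead of $-1$.
  If $r=2$ and $S = C$ is a single box, then it is $0$ instead of $1$. Apart from
  these exceptions, \eqref{eqn:F} is the product of $(1+x)^{r-1}$, a factor $1-z =
  x$ for each maximal free end, and a factor $1-z(1+x) = x^2$ for each other
  maximal box. Correcting the exceptional terms gives the first two cases.
\end{proof}

\begin{prop}\label{prop:count}
  For any non-empty skew shape $\theta$ we have
  \[
    \sum_{p \geq 1} \cN(\theta,p)\, z^{|\theta|-p} \,=\, F_\theta / x \,.
  \]
\end{prop}
\begin{proof}
  We may assume that $\theta$ is a rim. List its boxes $b_1, b_2, \dots$ from
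  north-east to south-west, and call a box \emph{redundant} if its integer occurs
  in a later box. A tableau with $p$ distinct integers has $|\theta|-p$ redundant
  boxes. The left side is therefore the total weight of all tableaux, when each
  redundant box has weight $-z$.

  Read the boxes in reverse order. By condition (b) of Definition~\ref{defn:tab},
  an unprimed box repeats the largest integer seen so far or introduces a larger
  one. A primed box repeats the smallest integer or introduces a smaller one. A
  labeling that satisfies (b) and uses the integers $1,\dots,p$ for some $p$ is
  thus the same as a choice of primed boxes and a choice of redundant boxes, where
  the last box is not redundant. Condition (a) only concerns adjacent boxes $b_i$
  and $b_{i+1}$. It says that $b_i$ is unprimed if it is to the right of
  $b_{i+1}$, that $b_i$ is primed if it is above $b_{i+1}$, and that $b_i$ may be
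  redundant only if exactly one of the two boxes is primed. In the latter case we
  call $b_i$ a \emph{switch}.

  Condition (d) only concerns a component that meets diagonal $0$. Its quantum
  boxes are those up to and including the first redundant box, or all of its boxes
  if none is redundant. Given (c), condition (d) therefore says that the first
  redundant switch of this component is unprimed, and that, if no switch is
  redundant, then a free south-west end is primed.

  The choices in different components are independent. Moreover, the south-west
  end of each component except the last may be redundant or not, which contributes
  a factor $x$. Let $A_C$ be the total weight of the other choices in the
  component $C$. By Lemma~\ref{lemma:product}, it suffices to show that $xA_C =
  F_C$. If $C$ is a single box, then $A_C = 2$ when $r=2$ and $A_C = 1$ when
  $r=1$, as required.

  Assume that $|C| \geq 2$, and let $b$ be the south-west end. Let $\epsilon_0$
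  and $\epsilon_1$ be $1$ or $0$ according as the north-east and south-west ends
  are maximal or not. Each maximal straight segment of $C$ contains exactly one
  maximal box, so there are $2m-\epsilon_0-\epsilon_1$ such segments. Each turn
  gives one switch, and the box before $b$ is primed exactly when $\epsilon_1 =
  1$. The number of switches is therefore
  \[
    k_0 = 2m-1-\epsilon_0 \ \text{ if $b$ is unprimed,} \qquad
    k_1 = 2m-\epsilon_0-2\epsilon_1 \ \text{ if $b$ is primed.}
  \]
  Suppose the north-east end is free. If $b$ is not free, then $xA_C = x^{k_0+1} =
  x^{2m-\epsilon_0}$. If $b$ is free, then $xA_C = x^{k_0+1} + x^{k_1+1} =
  (1+x)\,x^{2m-\epsilon_0-\epsilon_1}$. Both values agree with $F_C$.

  Suppose finally that $C$ meets diagonal $0$. By (c) and (d), exactly one choice
  has no redundant switch. The choices in which the first redundant switch is a
  given unprimed switch, followed by $i$ further switches, have total weight
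  $(x-1)x^i$. The switches are alternately primed and unprimed, and the last one
  is primed exactly when $b$ is not. Thus $i$ runs through the odd integers in
  $[0,k_0-1]$ when $b$ is unprimed, and through the even integers in $[0,k_1-1]$
  when $b$ is primed. If $b$ is not free, we obtain
  \[
    A_C \,=\, 1 + (x-1)(x + x^3 + \dots + x^{2m-3}) \,=\, \frac{1+x^{2m-1}}{1+x} \,.
  \]
  If $b$ is free, then each $i \in [0, 2m-2-\epsilon_1]$ occurs once, and the sum
  telescopes to $A_C = x^{2m-1-\epsilon_1}$. In both cases $xA_C = F_C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pieri}]
  For $\nu \supsetneq \mu$, Corollary~\ref{cor:coef} and
  Proposition~\ref{prop:count} give $c_\nu = \cN(\nu/\mu,p)$. For $\nu = \mu$ both
  numbers are zero, since $p \geq 1$.
\end{proof}

\begin{example}
  Let $n=7$. Let $\cO^\mu$ be the class of the strict partition $(7,5,4,2)$, and
  let $\cO^\nu$ be $q$ times the class of $(7,5,3,2)$. The components of $\nu/\mu$
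  are
  \[
    \{(1,8),(2,8),(2,7),(3,7)\} \qquad \text{and} \qquad \{(4,6),(5,6),(5,5)\} \,,
  \]
  with polynomials $x^3$ and $x^2$. The coefficient of $\cO^\nu$ in $\cO^p \star
  \cO^\mu$ is therefore $[z^{7-p}]\,(1-z)^4$. For $p=6$ this is $-4$, in agreement
  with the four tableaux listed in \cite[\S7.2]{BCP}.
\end{example}

\end{document}
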